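\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{A short proof of the classification of\\ factorial generalized down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Launois--Lopes classification of factorial generalized down-up algebras from a single criterion on the eigenvectors of an automorphism of a polynomial ring in two variables.
\end{abstract}

\noindent {\it Keywords:} generalized down-up algebra; generalized Weyl algebra; noncommutative unique factorisation; normal element.

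\medskip
\noindent {\it 2020 Mathematics Subject Classification:} 16U30; 16S36.

\section*{Introduction}

The down-up algebras of Benkart and Roby~\cite{BR98} grew out of the combinatorics of posets, and Cassidy and Shelton~\cite{CS04} placed them in the following wider family. Over an algebraically closed field $\K$ of characteristic $0$, choose scalars $r,s,\gamma$ and a polynomial $f$. The \emph{generalized down-up algebra} $L=L(f,r,s,\gamma)$ has generators $d,u,h$ and relations
\[
dh=(rh-\gamma)d,\qquad hu=u(rh-\gamma),\qquad du=s\,ud-f(h).
\]
Among its instances are the enveloping algebras of $\mathfrak{sl}_2$ and of the Heisenberg Lie algebra, and the algebras of Smith~\cite{S90}. It is Noetherian exactly when $rs\neq0$.

Chatters~\cite{C84} and Chatters and Jordan~\cite{CJ86} extended unique factorisation to noncommutative rings through the notions of Noetherian unique factorisation domain (UFD) and ring (UFR). Launois and Lopes~\cite{LL13} decided which algebras $L$ have these properties. Their first theorem compares the two notions in terms of the subgroup $\langle r,s\rangle$ of $\K^*$.

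\begin{thmA}
For $rs\neq 0$, the Noetherian UFDs among the algebras $L(f,r,s,\gamma)$ are precisely the Noetherian UFRs for which $\langle r,s\rangle$ is torsionfree.
\end{thmA}

Call $f$ \emph{conformal} if $f(h)=sg(h)-g(rh-\gamma)$ for some $g\in\K[h]$. Under conformality and a simplicity hypothesis on the coefficient ring, height one primes had been described by Jordan~\cite{J93,J00} in the setting of ambiskew polynomial rings; see~\cite{FJ19} for later sufficient conditions for such rings to be UFDs. The second theorem of~\cite{LL13} needs neither hypothesis.

\begin{thmB}
For $rs\neq0$, the algebra $L(f,r,s,\gamma)$ fails to be a Noetherian UFR exactly when $f\neq0$ and one of the following holds:
\begin{enumerate}
\item $r$ is not a root of unity, $f$ is not conformal, and $f$ has a root other than $\gamma/(r-1)$;
\item $\langle r,s\rangle$ is free abelian of rank $2$, $f$ is conformal, and $f$ has a root other than $\gamma/(r-1)$;
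\item $r=1$, $\gamma\neq0$, $s$ is not a root of unity, and $f$ is not constant.
\end{enumerate}
\end{thmB}

The proof in~\cite{LL13} studies the prime ideals separately in each range of the parameters. It draws on Jordan's results, on the spectra of quantum tori and quantised Weyl algebras, and on the Artin--Procesi theorem. In the proof below, the ring theory is done once for all parameters. Conjugation by $d$ is a triangular automorphism $\sigma$ of the polynomial ring $\K[h,ud]$, so every nonzero stable subspace contains an eigenvector, and eigenvectors are normal in $L$. This leads to Theorem~\ref{T:crit}: $L$ is a Noetherian UFR if and only if the highest weights of certain finite-dimensional modules lie on $\sigma$-invariant curves. Theorems A and B then become short calculations with polynomials. The noncommutative results that we quote are the basic structure of $L$, the behaviour of primes under localisation, and the Principal Ideal Theorem.

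Several ingredients come from earlier work, and are proved again here. Sorting primes by whether they contain powers of $d$ and $u$, and the modules of Section~\ref{S:both}, go back to~\cite{J93} and are used in~\cite{LL13}. Lemma~\ref{L:contract} is a form of \cite[Lem.~6.2]{LL13}, products over finite orbits occur in \cite[Lem.~6.5]{LL13}, and the choice of $k$ in the last case of Theorem~B follows \cite[Prop.~5.2]{LL13}. Proposition~\ref{P:one} is in the spirit of the results of~\cite{CJ86} on skew polynomial rings, and the link between normal elements of $L$ and eigenvectors appears in~\cite{CL09}.

\section{Generalized down-up algebras and eigenvectors}

We fix $L=L(f,r,s,\gamma)$ with $rs\neq0$.

\subsection{The structure of $L$}

We use the following facts from \cite[Secs.~2 and~4]{CS04}. The algebra $L$ is a Noetherian domain. The elements $h$ and $t:=ud$ generate a commutative polynomial ring $D=\K[h,t]$. If $\sigma$ is the automorphism of $D$ given by
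\[
\sigma(h)=rh-\gamma,\qquad \sigma(t)=st-f(h),
\]
then
\[
du=\sigma(t),\qquad dp=\sigma(p)d,\qquad pu=u\sigma(p)\qquad(p\in D).
\]
There is a $\mathbb{Z}$-grading with $L_i=Du^i=u^iD$ and $L_{-i}=Dd^i=d^iD$ for $i\geq0$. Finally, $L$ is a skew polynomial ring in $d$ over the domain $A=\K[h][u;\sigma^{-1}]$, and
\begin{equation}\label{E:free}
L=\bigoplus_{i\geq0}Ad^i=\bigoplus_{i\geq0}d^iA .
\end{equation}
The defining relations show that $L$ has an anti-automorphism $x\mapsto\bar x$ which exchanges $u$ and $d$ and fixes $D$ pointwise.

Writing $u=td^{-1}$ embeds $L$ in the skew Laurent ring $T=D[d^{\pm1};\sigma]$, which is the localisation of $L$ at the powers of $d$. Since $L$ is Noetherian, $P\mapsto PT$ and $Q\mapsto Q\cap L$ are inverse bijections between the primes of $L$ containing no power of $d$ and the primes of $T$ \cite[Thm.~10.20]{GW04}. We extend $\sigma$ to $T$ as conjugation by $d$.

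\subsection{Factoriality}

An element $x$ of a ring $R$ is \emph{normal} if $xR=Rx$, and the ideal $xR$ is then called \emph{principal}. If $x$ is normal and $xy$ lies in a prime ideal, then $x$ or $y$ lies in it.

\begin{definition}[\cite{C84,CJ86}]
A Noetherian domain $R$ is a \emph{Noetherian UFR} if each of its nonzero primes contains a nonzero principal prime. It is a \emph{Noetherian UFD} if, moreover, each height one prime $P$ is completely prime, that is, $R/P$ is a domain.
\end{definition}

By the Principal Ideal Theorem \cite[4.1.11]{MR01}, a nonzero principal prime of a Noetherian domain has height one.

\subsection{Eigenvectors}

An \emph{eigenvector} is a nonzero $x\in T$ with $\sigma(x)=\mu x$, equivalently $dx=\mu xd$, for some $\mu\in\K^*$. An eigenvector lying in $D$ is normal in both $L$ and $T$.

\begin{lemma}\label{L:eig}
Every nonzero $\sigma$-stable subspace of $T$ contains an eigenvector. The eigenvalues of $\sigma$ on $D$ are the scalars $r^is^j$ with $i,j\geq0$.
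\end{lemma}

\begin{proof}
Give $h$ weight $1$, and give $t$ a positive integer weight larger than $\deg f$. Then $\sigma(h^it^j)$ is $r^is^jh^it^j$ plus terms of lower weight. So $\sigma$ is triangular, with diagonal entries $r^is^j$, on each finite-dimensional space of polynomials of bounded weight. As $\sigma$ acts on $T=\bigoplus_i Dd^i$ coefficientwise, each element of $T$ lies in a finite-dimensional stable subspace. Both claims follow, since $\K$ is algebraically closed.
\end{proof}

Call an irreducible $p\in D$ \emph{periodic} if $\sigma^n(p)\in\K^*p$ for some $n\geq1$. With $n$ least, put
\[
N(p)=p\,\sigma(p)\cdots\sigma^{n-1}(p).
\]
This is an eigenvector, and its $n$ factors are pairwise nonassociate. If $q\in D$ is any eigenvector, then $\sigma$ permutes the irreducible factors of $q$ up to scalars. Hence $q$ is a scalar times a product of elements $N(p)$.

\subsection{Some principal prime ideals}

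\begin{lemma}\label{L:contract}
Let $x$ be an eigenvector which is normal in $T$. Then $xT\cap L=yL=Ly$, where $y=xd^e$ and $e$ is the least integer with $xd^e\in L$.
\end{lemma}

\begin{proof}
Such an $e$ exists by~\eqref{E:free}. We have $dy=\mu yd$ with $\mu\in\K^*$, and $xT=yT=Ty$. By minimality $y\notin Ld$. Write $w_0\in A$ for the constant term of $w\in L=\bigoplus_i Ad^i$. Since $dy\in Ld$, we have $(wy)_0=w_0y_0$, and $y_0\neq0$. Thus, for $w\in L$,
\[
wy\in Ld\implies w\in Ld .
\]
Now let $w\in T$ satisfy $wy\in L$, and take the least $m\geq0$ with $wd^m\in L$. If $m>0$, then $(wd^m)y=\mu^m(wy)d^m\in Ld$, so $wd^m\in Ld$, against the choice of $m$. Hence $Ty\cap L=Ly$. Also $y\notin dL$, because $d^{-1}y=\mu^{-1}yd^{-1}\notin L$. The same argument with sides exchanged therefore gives $yT\cap L=yL$.
\end{proof}

For periodic $p$, set $I_p=N(p)T\cap L$.

\begin{lemma}\label{L:Ip}
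\begin{enumerate}
\item Each $I_p$ is a nonzero principal prime of $L$. It is completely prime if and only if $p$ is an eigenvector.
\item If a prime $P$ of $L$ contains an eigenvector from $D$, then $P$ contains $I_p$ or $\overline{I_p}$ for some periodic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $q=N(p)$, so that $T/qT=(D/qD)[d^{\pm1};\sigma]$. Let $x,x'$ be nonzero elements of this ring, with leading terms $ad^m$ and $bd^n$. There are $i,j$ with $\sigma^i(p)\nmid a$ and $\sigma^j(p)\nmid b$. Then $\sigma^i(p)\nmid a\sigma^{i-j}(b)$, so $xd^{i-j-m}x'\neq0$. Thus $qT$ is prime. So is its contraction $I_p$, which is principal by Lemma~\ref{L:contract}.

If $p$ is an eigenvector, then $q=p$, and $L/I_p$ embeds in the domain $(D/pD)[d^{\pm1};\sigma]$. If not, then $p$ and $q/p$ lie outside $I_p\cap D=qD$, while their product lies inside.

(b) The elements $N(p)$ are normal, so $P$ contains some $q=N(p)$. By Lemma~\ref{L:contract}, $I_p=yL$, where $y=qd^{-m}\in L_m$ is normal and $m\geq0$. Then $\bar y\in L_{-m}=d^mD$, so $y\bar y\in qD\subseteq P$. Hence $y\in P$ or $\bar y\in P$.
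\end{proof}

\section{The case of primes avoiding the powers of $d$ or of $u$}

\begin{proposition}\label{P:one}
Let $P$ be a nonzero prime of $L$ which contains no power of $d$, or no power of $u$. Then either $P$ contains an eigenvector from $D$, or $\sigma$ has finite order on $D$ and $P$ is principal.
\end{proposition}

\begin{proof}
Replacing $P$ by $\overline P$ if necessary, assume that $P$ contains no power of $d$. Then $Q=PT$ is a $\sigma$-stable prime of $T$ with $Q\cap L=P$. Let $n$ be the least degree in $d$ of a nonzero element of $Q\cap D[d;\sigma]$. By Lemma~\ref{L:eig}, $Q$ contains an eigenvector
\[
x=a_0+a_1d+\dots+a_nd^n\qquad(a_i\in D,\ a_n\neq0).
\]
If $n=0$ we are done. Suppose $n>0$, so that $Q\cap D=0$.

Since $\sigma$ rescales each $a_i$, it rescales their greatest common divisor $a$. So $a$ is normal in $T$ and not in $Q$. Dividing $x$ by $a$, we may assume that the $a_i$ have no common factor.

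For $p\in D$, the element $(px-xp)d^{-1}$ of $Q\cap D[d;\sigma]$ has degree less than $n$, so it vanishes. Thus $x$ commutes with $D$, and therefore is normal in $T$. Comparing leading coefficients in $px=xp$ gives $\sigma^n(p)=p$, so $\sigma$ has finite order on $D$.

Identify $T$ with the commutative ring $D[X^{\pm1}]$ through the additive bijection $\sum_i c_id^i\mapsto\sum_i c_iX^i$. As $Q$ is closed under left multiplication by $D$ and right multiplication by $d^{\pm1}$, it becomes an ideal of $D[X^{\pm1}]$. In this ideal, $x$ is a primitive polynomial of least degree. Division by $x$ over the fraction field of $D$, followed by Gauss's lemma, shows that $x$ generates it. In $T$ this reads $Q=\sum_iDxd^i=xT$. By Lemma~\ref{L:contract}, $P$ is principal.
\end{proof}

\section{The case of primes containing powers of both $d$ and $u$}\label{S:both}

For $k\geq1$, induction gives
\[
\sigma^k(t)=s^kt-F_k(h),\qquad\text{where}\quad F_k=\sum_{i=0}^{k-1}s^{k-1-i}\sigma^i(f).
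\]
Call $\lambda\in\K$ \emph{dominant} if $F_k(\lambda)=0$ for some $k\geq1$. For $q\in D$, let $q(\lambda,0)$ be the value of $q$ at $h=\lambda$, $t=0$.

\begin{theorem}\label{T:crit}
The following are equivalent:
\begin{enumerate}
\item $L$ is a Noetherian UFR;
\item for each dominant $\lambda$, some eigenvector $q\in D$ satisfies $q(\lambda,0)=0$;
\item each prime of $L$ containing a power of $d$ and a power of $u$ contains an eigenvector from $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $k\geq 1$ be least with $F_k(\lambda)=0$. By~\eqref{E:free}, the graded module $L/(Ld+L(h-\lambda))$ has basis $v_i=u^iv_0$, $i\geq0$, where $v_0$ is the coset of $1$. We have $dv_0=0$ and $pv_0=p(\lambda,0)v_0$ for $p\in D$, so
\[
dv_i=\sigma(t)u^{i-1}v_0=u^{i-1}\sigma^i(t)v_0=-F_i(\lambda)v_{i-1}\qquad(i\geq1).
\]
Hence the $v_i$ with $i\geq k$ span a submodule. The quotient by it is simple: by minimality of $k$, some power of $d$ sends any nonzero vector to a nonzero multiple of $v_0$. Its annihilator $P$ is thus a graded prime, and $P\neq0$ since $u^k\in P$.

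By (a), $P$ contains a normal element $x\neq0$. Taking components of highest degree in $xL=Lx$, we may assume that $x$ is homogeneous. Then $q=x\bar x$ is a nonzero normal element of $L$ lying in $P\cap D$. From $dq\in qDd$ and $uq\in qDu$ we see that $q$ divides both $\sigma(q)$ and $\sigma^{-1}(q)$. So $q$ is an eigenvector. It kills $v_0$, whence $q(\lambda,0)=0$.

(b)$\Rightarrow$(c). Let $P$ be a prime containing $d^k$ and $u^k$. Then $M=\{v\in L/P\mid dv=0\}$ is a nonzero left $D$-module. It is killed by $t=ud$ and by $d^ku^k=\sigma(t)\cdots\sigma^k(t)$, hence by $F_1\cdots F_k$.

If some $F_i$ is the zero polynomial, then $t$ is periodic and $q=N(t)$ kills $M$. Otherwise there is a nonzero $v\in M$ with $hv=\lambda v$, where $\lambda$ is a root of some $F_i$, and the eigenvector $q$ provided by (b) kills $v$. In both cases a normal element $q$ kills a nonzero element of the prime ring $L/P$, so $q\in P$.

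(c)$\Rightarrow$(a). By (c) and Proposition~\ref{P:one}, each nonzero prime is principal or contains an eigenvector from $D$. Apply Lemma~\ref{L:Ip}.
\end{proof}

\section{Proofs of Theorems A and B}

Theorem~B amounts to testing condition (b) of Theorem~\ref{T:crit}, which we call \emph{the criterion}.

\begin{proof}[Proof of Theorem B]
If $r\neq1$, replace $h$ by $h-\gamma/(r-1)$. This makes $\gamma=0$ and does not affect conformality. So we may assume that $\gamma=0$ or $r=1$. If $\gamma=0$ and $r^l=1$ with $l\geq1$, then the eigenvector $h^l-\lambda^l$ vanishes at $(\lambda,0)$. Thus $L$ is a Noetherian UFR, as claimed.

We may now assume that $\gamma=0$ and $r$ is not a root of unity, or that $\gamma\neq0$ and $r=1$. Say that $\lambda\in\K$ is \emph{moving} if its orbit under $\lambda\mapsto r\lambda-\gamma$ is infinite. If $\gamma=0$ this means $\lambda\neq0$; if $\gamma\neq0$, every $\lambda$ is moving. The roots of an eigenvector in $\K[h]$ form a finite union of orbits. So the eigenvectors in $\K[h]$ are exactly the nonzero polynomials without moving roots: monomials if $\gamma=0$, and constants if $\gamma\neq0$. Their eigenvalues lie in $\langle r\rangle$.

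If $\gamma\neq0$, then $f$ is conformal. Indeed, $s-\sigma$ maps $\K[h]$ onto itself, as it preserves degrees when $s\neq1$ and lowers positive degrees by exactly one when $s=1$. What we must prove is therefore this: the criterion fails if and only if $f\neq0$ has a moving root, and either $f$ is not conformal or no positive power of $s$ lies in $\langle r\rangle$.

\medskip\noindent\textit{Case 1: $f$ is zero or an eigenvector.}
Each $F_k$ is a scalar multiple of $f$. If some $F_k$ is zero, then $N(t)$ vanishes at every point $(\lambda,0)$. Otherwise the eigenvector $f$ vanishes at every dominant $\lambda$. The criterion holds.

\medskip
In the other cases $f$ is nonzero and not an eigenvector, so it has a moving root $\zeta$.

\medskip\noindent\textit{Case 2: $f$ is not conformal.}
Here $\gamma=0$. Suppose that $q=\sum_{j=0}^np_j(h)t^j$, with $p_n\neq0$ and $n\geq1$, satisfies $\sigma(q)=\mu q$. The coefficients of $t^n$ and $t^{n-1}$ give
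\[
s^n\sigma(p_n)=\mu p_n,\qquad s^{n-1}\bigl(\sigma(p_{n-1})-nf\sigma(p_n)\bigr)=\mu p_{n-1}.
\]
By the first equation $p_n$ is a monomial, so $g=-p_{n-1}/(np_n)$ is a Laurent polynomial in $h$. Dividing the second equation by the first gives $f=sg-\sigma(g)$. Since $\sigma$ rescales each power of $h$, we may delete the negative powers from $g$, and so $f$ is conformal, a contradiction. Thus all eigenvectors in $D$ lie in $\K[h]$, and none vanishes at $(\zeta,0)$. But $F_1(\zeta)=f(\zeta)=0$, so the criterion fails.

\medskip
Now let $f=sg-\sigma(g)$ with $g\in\K[h]$, and put $z=t-g$. Then $D=\K[h,z]$ and $\sigma(z)=sz$.

\medskip\noindent\textit{Case 3: $s^b=r^a$ for some integers $a$ and $b\geq1$.}
If $r=1$, take $a=0$. The pair $z^b,h^a$ (if $a\geq0$) or $h^{-a}z^b,1$ (if $a<0$) consists of linearly independent eigenvectors with the same eigenvalue. Given any point, some nontrivial linear combination of the pair vanishes there. The criterion holds.

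\medskip\noindent\textit{Case 4: no positive power of $s$ lies in $\langle r\rangle$.}
If $\sum_jp_j(h)z^j$ is an eigenvector with eigenvalue $\mu$, then each nonzero $p_j$ is an eigenvector with eigenvalue $\mu s^{-j}\in\langle r\rangle$. This can happen for only one $j$. So every eigenvector in $D$ has the form $p(h)z^j$, where $p$ has no moving root. As $z(\lambda,0)=-g(\lambda)$, the criterion will fail if we find a moving dominant $\lambda$ with $g(\lambda)\neq0$.

Since $g$ has finitely many roots, we can choose $k\geq1$ such that $g$ and $\sigma^k(g)$ have no common moving root. We have $F_k=s^kg-\sigma^k(g)$, and the operator $s^k-\sigma^k$ on $\K[h]$ is injective and commutes with $\sigma$. Hence $F_k\neq0$. Moreover $F_k$ is not an eigenvector, for otherwise $g$ would be one, and then so would $f$. Thus $F_k$ has a moving root $\lambda$. If $g(\lambda)=0$, then also $\sigma^k(g)(\lambda)=0$, contrary to the choice of $k$. So $\lambda$ is as required.
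\end{proof}

For Theorem~A, the point is that $\langle r,s\rangle$ has torsion exactly when some power of $\sigma$ has more eigenvectors than $\sigma$.

\begin{proof}[Proof of Theorem A]
A Noetherian UFD is a Noetherian UFR by definition, so assume that $L$ is a Noetherian UFR.

Suppose that $\langle r,s\rangle$ is torsionfree. Let $0\neq p\in D$ satisfy $\sigma^n(p)=\mu p$, with $n\geq1$. On the span of the $\sigma^i(p)$, the minimal polynomial of $\sigma$ divides $X^n-\mu$, so its roots are simple. They lie in $\langle r,s\rangle$ by Lemma~\ref{L:eig}, and their ratios are roots of unity, so there is only one. Hence $p$ is an eigenvector.

If $\sigma$ has finite order on $D$, it follows that every nonzero element of $D$ is an eigenvector. Then $\sigma$ is the identity, $L$ is commutative, and all its primes are completely prime. If $\sigma$ has infinite order, then every height one prime contains an eigenvector from $D$, by Proposition~\ref{P:one} and Theorem~\ref{T:crit}(c). By Lemma~\ref{L:Ip} it equals some $I_p$ or $\overline{I_p}$, and it is completely prime because the periodic element $p$ is an eigenvector. In both cases $L$ is a Noetherian UFD.

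Conversely, suppose that $\langle r,s\rangle$ contains a root of unity $\omega$ of order $n>1$. By Lemma~\ref{L:eig}, there are eigenvectors $a,b\in D$ whose eigenvalues have ratio $\omega$. Then $a-b$ is an eigenvector of $\sigma^n$ but not of $\sigma$. So its irreducible factors are all periodic, and one of them, say $p$, is not an eigenvector. By Lemma~\ref{L:Ip}(a), $I_p$ is a nonzero principal prime, hence of height one, which is not completely prime. Thus $L$ is not a Noetherian UFD.
\end{proof}

Taking $r=s=1$, we recover in particular that Smith's algebras and the two enveloping algebras named in the introduction are Noetherian UFDs.

\begin{thebibliography}{99}

\bibitem{BR98} G.~Benkart and T.~Roby, \emph{Down-up algebras}, J. Algebra \textbf{209} (1998), 305--344.

\bibitem{CL09} P.~A.~A.~B.~Carvalho and S.~A.~Lopes, \emph{Automorphisms of generalized down-up algebras}, Comm. Algebra \textbf{37} (2009), 1622--1646.

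\bibitem{CS04} T.~Cassidy and B.~Shelton, \emph{Basic properties of generalized down-up algebras}, J. Algebra \textbf{279} (2004), 402--421.

\bibitem{C84} A.~W.~Chatters, \emph{Non-commutative unique factorization domains}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 49--54.

\bibitem{CJ86} A.~W.~Chatters and D.~A.~Jordan, \emph{Non-commutative unique factorisation rings}, J. London Math. Soc. (2) \textbf{33} (1986), 22--32.

\bibitem{FJ19} C.~D.~Fish and D.~A.~Jordan, \emph{Prime spectra of ambiskew polynomial rings}, Glasgow Math. J. \textbf{61} (2019), 49--68.

\bibitem{GW04} K.~R.~Goodearl and R.~B.~Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{J93} D.~A.~Jordan, \emph{Height one prime ideals of certain iterated skew polynomial rings}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 407--425.

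\bibitem{J00} D.~A.~Jordan, \emph{Down-up algebras and ambiskew polynomial rings}, J. Algebra \textbf{228} (2000), 311--346.

\bibitem{LL13} S.~Launois and S.~A.~Lopes, \emph{Classification of factorial generalized down-up algebras}, J. Algebra \textbf{396} (2013), 184--206; numbering as in arXiv:1208.4833.

\bibitem{MR01} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised ed., American Mathematical Society, 2001.

\bibitem{S90} S.~P.~Smith, \emph{A class of algebras similar to the enveloping algebra of $\mathfrak{sl}(2)$}, Trans. Amer. Math. Soc. \textbf{322} (1990), 285--314.

\end{thebibliography}

\end{document}
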